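\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Rounding for Multi-Matroid Intersection\\ via Local Cut Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linhares, Olver, Swamy, and Zenklusen \cite{LOSZ} showed that a fractional base of a matroid that is fractionally independent in $k$ further matroids can be rounded, with no loss in weight, to a base that is a union of $k$ independent sets in each of them. We show that $(1+o(1))\ln k/\ln\ln k$ independent sets suffice, and that this is optimal including the leading constant. The main tool is a local form of Karger's counting bound: a matroid can be decomposed into minors in which the number of small cocircuits through each element does not depend on the rank. Together with a companion bound for circuits, this makes the Lov\'asz Local Lemma applicable to arbitrary matroid constraints.
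\end{abstract}

\section{Introduction}

Edmonds proved that the intersection of two matroid polytopes is integral (see \cite{Sch}). For three or more matroids integrality fails, and it is NP-hard to decide whether a common base exists. A standard remedy in network design is to keep one matroid constraint exact and to allow a bounded violation of the others. Linhares, Olver, Swamy, and Zenklusen \cite{LOSZ} developed this approach for arbitrary matroids. Their iterative refinement algorithm violates each side constraint by a factor of at most $k$, the largest number of side constraints on one element.

Much more is known for the simplest matroids. If the exact constraint is a partition matroid and the side constraints are cardinality bounds, then the Lov\'asz Local Lemma gives a violation of $O(\log k/\log\log k)$ \cite{LLRS,HS}. This leaves an exponential gap between partition matroids and general matroids. We close the gap. We first state the problem.

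\mypara{Sparse and dense vectors:}
Let $M$ be a matroid on $E$ with rank function $r$. A vector $y\in\R_{\ge0}^E$ is \emph{$L$-sparse} in $M$ if
\[ y(S)\le L\cdot r(S)\qquad\text{for all } S\subseteq E, \]
and it is \emph{$K$-dense} in $M$ if
\[ y(E\setminus S)\ge K\cdot(r(E)-r(S))\qquad\text{for all } S\subseteq E. \]
A set is sparse or dense if its indicator vector is. The matroid $M$ is sparse or dense if its ground set is. For an integer $q$, a set is $q$-sparse iff it is a union of $q$ independent sets. A set that is $K$-dense for some $K>0$ is spanning. The base polytope $\mathcal B(M)$ consists of the vectors that are both $1$-sparse and $1$-dense. If the ground set of a matroid is only a subset of $E$, we apply all these terms to the restriction of a vector or set to that subset.

\begin{definition}[Multi-Matroid Rounding Problem]
An instance consists of a matroid $M_0$ on $E$, matroids $M_1,\dots,M_m$ on subsets $E_1,\dots,E_m$ of $E$, weights $w\in\R^E$, and a point $x\in\mathcal B(M_0)$ that is $1$-sparse in each of $M_1,\dots,M_m$. Its \emph{frequency} is the largest number of sets $E_j$ that contain one element. Let $q(k)$ be the least integer $q$ such that in every instance of frequency at most $k$, the matroid $M_0$ has a base $B$ with $w(B)\ge w^{\top}x$ that is $q$-sparse in each of $M_1,\dots,M_m$.
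\end{definition}

In this notation, the theorem of \cite{LOSZ} gives $q(k)\le k$.

\mypara{On the Local Lemma for matroids:}
A random set fails to span a matroid when it misses a cocircuit. Karger's counting bound, which he proved by random contraction, controls the total number of small cocircuits \cite{Kar93,Kar98}. It yields sampling theorems that lose a logarithm of the size of the instance. The Local Lemma would remove this loss if each element were in few small cocircuits, but that is false. For example, take an $n$-cycle with $K$ parallel copies of each edge. Its graphic matroid is $K$-dense, and each edge lies in $n-1$ cuts of size $2K$. The side constraints cause a similar difficulty, since one element can lie in arbitrarily many minimal sets that are not $q$-sparse.

We overcome both difficulties by strengthening the constraints. We replace each matroid by a direct sum of minors in which the counts are locally bounded. Each minor is chosen to optimize a potential function defined by its number of bases.

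\subsection{Our Results}

We determine $q(k)$ asymptotically. The $o(1)$ terms below tend to zero as $k\to\infty$ and depend on nothing else.

\begin{enumerate}
\item We prove that $q(k)=(1+o(1))\ln k/\ln\ln k$ (Theorem~\ref{thm:main}).
\item If each of $k$ matroids on $E$ can be partitioned into $K$ independent sets, then $E$ has a partition into $K$ parts that are all $(1+o(1))\ln k/\ln\ln k$-sparse in all $k$ matroids. This is also optimal (Corollary~\ref{cor:color}).
\item If the rounded set has to span up to $k$ matroids per element, then the optimal violation is $\Theta(\log k)$ (Theorem~\ref{thm:cover} and Lemma~\ref{lem:lower}).
\item Every $K$-dense matroid decomposes into $(K/2)$-dense minors in which each element lies in at most $(3K)^{2t-1}$ cocircuits of size at most $tK$, for every $t$ (Corollary~\ref{cor:count}). Theorem~\ref{thm:circ} is a companion statement for sparse matroids.
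\end{enumerate}

These are existence theorems. They determine how well the linear relaxation can be rounded but, unlike \cite{LOSZ}, they do not come with a polynomial-time algorithm. Table~\ref{tab:bounds} compares the first result with earlier bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Exact constraint} & \textbf{Side constraints} & \textbf{Violation}\\
\hline
partition matroid & cardinality bounds & factor $O(\log k/\log\log k)$ \cite{LLRS,HS}\\
any matroid & cardinality bounds & additive $k-1$ \cite{KLS}\\
any matroid & cardinality bounds & factor $O(\log m/\log\log m)$ \cite{CVZ}\\
any matroid & any matroids & factor $k$ \cite{LOSZ}\\
\hline
any matroid & any matroids & factor $(1+o(1))\ln k/\ln\ln k$ (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Rounding a fractional base under $m$ side constraints of frequency $k$.}
\label{tab:bounds}
\end{table}

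\subsection{Related Work}

Cardinality bounds are the case in which the side constraints are uniform matroids. Kir\'aly, Lau, and Singh \cite{KLS} treated this case by iterative relaxation, and Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ} by swap rounding. Bansal \cite{Ban} combined iterative and randomized rounding. Aharoni and Berger \cite{AB} studied partitions into common independent sets. There no violation is allowed, and the number of parts has to grow with $k$.

Global counting bounds for the flats of a matroid underlie Karger's sampling theorem \cite{Kar98} and Quanrud's quotient sparsifiers \cite{Qua}. Easo, Severo, and Tassion \cite{EST} proved a local bound of a different kind. They showed that in an infinite graph with a nontrivial percolation threshold, a vertex is enclosed by at most exponentially many minimal cutsets of each size. Passing to an extremal dense substructure, as we do, is a method that goes back to Mader \cite{Mad}.

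Two steps of our proof adapt known techniques. The preliminary rounding in Lemma~\ref{lem:additive} combines the iterative refinement of \cite{LOSZ} with the counting argument of Beck and Fiala \cite{BF}. The Lagrangian step in Section~\ref{sec:bases} is in the spirit of the reduction from weighted to unweighted problems of Linhares and Swamy \cite{LS}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sch} for standard facts on matroids. We write $M|X$ for restriction and $M/X$ for contraction. A \emph{cocircuit} is the complement of a hyperplane. To verify that a vector is dense, it suffices to check flats $S$. If $M$ is $K$-dense then so is every contraction of $M$, and if $M$ is $L$-sparse then so is every restriction. If a set $R$ is $K$-dense in $M$ with $K>0$, then $M|R$ is a $K$-dense matroid of the same rank.

By the matroid union theorem, for an integer $q\ge1$ the $q$-sparse sets of $M$ are the independent sets of a matroid $M^{(q)}$, whose rank is
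\begin{equation}\label{eq:union}
\min_{S\subseteq E}\bigl(|E\setminus S|+q\cdot r(S)\bigr).
\end{equation}
We call the circuits of $M^{(q)}$ the \emph{$q$-critical} sets of $M$.

To \emph{split} $M$ at a set $X$ is to replace it by the two matroids $M|X$ and $M/X$. A \emph{decomposition} of $M$ is a collection of minors obtained by repeated splitting. We call these minors \emph{pieces}. Their ground sets partition $E$.

\begin{lemma}\label{lem:split}
If a vector is $L$-sparse in every piece of a decomposition of $M$, then it is $L$-sparse in $M$. The same holds for $K$-dense vectors.
\end{lemma}

The next lemma lets us restrict attention to cocircuits.

\begin{lemma}\label{lem:ratio}
Let $M$ be a matroid on $E$, let $R\subseteq E$, and let $\lambda\ge 0$. If $|R\cap Q|\ge\lambda|Q|$ for every cocircuit $Q$, then $|R\setminus F|\ge\lambda|E\setminus F|$ for every flat $F$.
\end{lemma}

Both lemmas are elementary, and their proofs are in Appendix~\ref{app:prelim}. We also use the bound $\binom{n}{j}\le(3n/j)^j$ and the asymmetric Local Lemma in the following form.

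\begin{lemma}[Erd\H{o}s and Lov\'asz; see {\cite[Lemma 5.1.1]{AS}}]\label{lem:lll}
Consider a finite family of events, where each event $A$ is determined by a subset $D(A)$ of a collection of independent random variables. Suppose that there are numbers $z(A)\in[0,1)$ with
\[ \Pr[A]\le z(A)\prod_{A'\ne A:\ D(A')\cap D(A)\ne\emptyset}(1-z(A'))\qquad\text{for every } A. \]
Then with positive probability none of the events occurs.
\end{lemma}

\section{Cocircuits in Dense Matroids}\label{sec:cocirc}

This section proves the local counting bound that handles spanning constraints.

\begin{theorem}\label{thm:cocirc}
Let $K\ge1$ and $\alpha\ge2\ln(3K)$. Every $K$-dense matroid has a decomposition in which each piece $P$ is $(K/2)$-dense and each element $e$ of $P$ satisfies
\[ \sum_{Q\ni e}\exp(-\alpha|Q|/K)\le\exp(-\alpha/2), \]
where $Q$ ranges over the cocircuits of $P$.
\end{theorem}

Taking $\alpha=2\ln(3K)$ gives the following form.

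\begin{corollary}\label{cor:count}
For $K\ge 1$, every $K$-dense matroid has a decomposition into $(K/2)$-dense pieces such that, for every $t>0$, each element lies in at most $(3K)^{2t-1}$ cocircuits of its piece that have size at most $tK$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:cocirc}]
We use induction on the ground set $E$ of the matroid $M$. A piece of rank zero satisfies both requirements. So we may split off the loops and assume that $M$ is loopless and $E\neq\emptyset$. For $F\subseteq E$, let $b(F)$ be the number of bases of $M|F$, and define
\[ \Phi(F):=\frac{1}{b(F)}\exp\left(\frac{\alpha|F|}{K}-\frac{\alpha\, r(F)}{2}\right). \]
Write $|E|=\gamma K r(E)$. Density gives $\gamma\ge1$. Since $b(E)\le(3\gamma K)^{r(E)}$, we have
\[ \frac{\ln\Phi(E)}{r(E)}\ge\alpha\gamma-\frac\alpha2-\ln(3\gamma K). \]
The right side is nonnegative at $\gamma=1$ and is increasing for $\gamma\ge1$. Thus $\Phi(E)\ge1=\Phi(\emptyset)$, and some nonempty set $F$ maximizes $\Phi$. We show that $P:=M|F$ has both required properties. The theorem then follows by applying the induction hypothesis to $M/F$.

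For $S\subseteq F$, the inequality $\Phi(S)\le\Phi(F)$ reads
\begin{equation}\label{eq:opt}
\frac{b(S)}{b(F)}\ge\exp\left(\frac{\alpha\,(r(F)-r(S))}{2}-\frac{\alpha|F\setminus S|}{K}\right).
\end{equation}
Adding a fixed base of $P/S$ maps the bases of $M|S$ injectively to bases of $P$, so $b(S)\le b(F)$. Hence the exponent in \eqref{eq:opt} is at most zero. This says that $P$ is $(K/2)$-dense.

Now fix $e\in F$. If $Q$ is a cocircuit of $P$ that contains $e$, and $I$ is a base of $M|(F\setminus Q)$, then $I+e$ is a base of $P$. This base determines $I$. It also determines $Q$, because $F\setminus Q$ is the closure of $I$ in $P$. Together with \eqref{eq:opt}, this gives
\[ 1\ge\sum_{Q\ni e}\frac{b(F\setminus Q)}{b(F)}\ge\exp(\alpha/2)\sum_{Q\ni e}\exp(-\alpha|Q|/K). \qedhere\]
\end{proof}

\section{Critical Sets in Sparse Matroids}\label{sec:circ}

For the side constraints we need a similar bound on critical sets. Here the extremal piece is a contraction rather than a restriction.

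\begin{theorem}\label{thm:circ}
Let $q\ge1$ be an integer, let $L\ge q$, and put $\theta:=q/(3L)$. Every $L$-sparse matroid has a decomposition in which each piece $P$ has the following properties. Every $q$-critical set of $P$ has at least $q+1$ elements, and each element $e$ of $P$ satisfies
\[ \sum_{C\ni e}\theta^{|C|-1}\le1, \]
where $C$ ranges over the $q$-critical sets of $P$.
\end{theorem}

We first record what happens when a critical set is contracted.

\begin{lemma}\label{lem:crit}
Let $C$ be a $q$-critical set of a matroid $P$ with rank function $r$. Let $e\in C$ and $Z:=\cl_P(C)$. Then $|C|=q\cdot r(C)+1$. Moreover, if $I$ is a base of $(P/Z)^{(q)}$, then $I\cup(C-e)$ is a base of $P^{(q)}$.
\end{lemma}

\begin{proof}
By minimality, $C$ is the only subset of $C$ that violates $q$-sparsity. Hence
\[ |C|-1\le q\cdot r(C-e)\le q\cdot r(C)\le|C|-1, \]
which proves the first claim.

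The set $C-e$ is $q$-sparse in $P|Z$, and $I$ is $q$-sparse in $P/Z$. By Lemma~\ref{lem:split}, their union is independent in $P^{(q)}$. Let $E$ be the ground set of $P$. By \eqref{eq:union} applied to $P/Z$, some $S\subseteq E\setminus Z$ satisfies
\[ |I|=|E\setminus(S\cup Z)|+q\,(r(S\cup Z)-r(Z)). \]
Using the set $S\cup Z$ in \eqref{eq:union} for $P$, we see that $P^{(q)}$ has rank at most $|I|+q\cdot r(Z)=|I|+|C|-1$. So the union is a base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
We use induction on the ground set $E$ of the matroid $M$, and assume that $E\ne\emptyset$. A sparse matroid has no loops, so $\emptyset$ is a flat. For a flat $X$, let $\rho(X)$ be the rank of $(M/X)^{(q)}$ and let $b(X)$ be its number of bases. Define
\[ \Psi(X):=b(X)\,\theta^{\rho(X)}. \]
For every $S$ we have $|E\setminus S|+q\cdot r(S)\ge|E\setminus S|+q|S|/L\ge q|E|/L$. So \eqref{eq:union} gives $\rho(\emptyset)\ge q|E|/L$, and therefore
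\[ \Psi(\emptyset)\le\left(\frac{3|E|\theta}{\rho(\emptyset)}\right)^{\rho(\emptyset)}\le1=\Psi(E). \]
Hence some flat $X\ne E$ minimizes $\Psi$ among all flats. We show that $P:=M/X$ has the required properties. The theorem then follows by applying the induction hypothesis to $M|X$.

Since $P$ is loopless, Lemma~\ref{lem:crit} shows that its $q$-critical sets have at least $q+1$ elements. Fix an element $e$ of $P$. For a $q$-critical set $C\ni e$, put $Y_C:=X\cup\cl_P(C)$, which is a flat of $M$. Lemma~\ref{lem:crit} gives $\rho(X)=\rho(Y_C)+|C|-1$. Thus $\Psi(Y_C)\ge\Psi(X)$ means that
\[ b(Y_C)\ge b(X)\,\theta^{|C|-1}. \]
The same lemma maps each pair $(C,I)$, where $I$ is a base of $(M/Y_C)^{(q)}$, to a base $B=I\cup(C-e)$ of $P^{(q)}$. This map is injective, because $C$ is the unique circuit of $P^{(q)}$ in $B+e$ and $I=B\setminus C$. Therefore $\sum_{C\ni e}b(Y_C)\le b(X)$, and the bound follows.
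\end{proof}

\section{Simultaneous Sampling}\label{sec:sample}

We now combine the two counting bounds. An \emph{$(s,k)$-system} on $E$, where $s,k\geq1$, consists of two finite families of matroids on subsets of $E$, called the \emph{covering} and the \emph{packing} matroids. Each element must lie in at most $s$ covering matroids and at most $k$ packing matroids.

\begin{theorem}\label{thm:sample}
Let $K\ge 1$. Consider an $(s,k)$-system whose covering matroids are $K$-dense and whose packing matroids are $L$-sparse. Suppose that $p\in(0,1]$ and the integer $q\ge1$ satisfy
\[ pK\ge100\ln(3sK)\qquad\text{and}\qquad k\left(\frac{6pL}{q}\right)^q\le\frac1{200}. \]
Then some set $R\subseteq E$ is $(pK/4)$-dense in every covering matroid and $q$-sparse in every packing matroid.
\end{theorem}

\begin{proof}
If $L<q$, the packing constraints hold automatically, and we omit the events $B_C$ below. Put $\alpha:=2\ln(3sK)$ and $\theta:=q/(3L)$. The hypotheses give
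\[ \frac{\alpha}{K}\le\frac{p}{50}\qquad\text{and}\qquad\frac{2p}{\theta}=\frac{6pL}{q}<1. \]
Decompose the covering matroids by Theorem~\ref{thm:cocirc} and the packing matroids by Theorem~\ref{thm:circ}. Let $R$ contain each element independently with probability $p$. There are two kinds of bad events.
\begin{enumerate}
\item For each cocircuit $Q$ of each piece of a covering matroid, $A_Q$ is the event that $|R\cap Q|<p|Q|/2$. We set $z(A_Q):=\exp(-\alpha|Q|/K)$.
\item For each $q$-critical set $C$ of each piece of a packing matroid, $B_C$ is the event that $C\subseteq R$. We set $z(B_C):=(2p)^{|C|}$.
\end{enumerate}
An element $e$ lies in exactly one piece of each matroid that contains it. Consequently,
\[ \sum_{Q\ni e}z(A_Q)\le s\exp(-\alpha/2)=\frac1{3K}\le\frac p{100} \]
and
\[ \sum_{C\ni e}z(B_C)=2p\sum_{C\ni e}\theta^{|C|-1}\left(\frac{2p}{\theta}\right)^{|C|-1}\le 2pk\left(\frac{6pL}{q}\right)^q\le\frac p{100}. \]
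In particular every $z$ is at most $1/2$, so $1-z\ge\exp(-2z)$. For an event that is determined by a set $D$ of elements, the product in Lemma~\ref{lem:lll} is therefore at least $\exp(-p|D|/25)$. The Chernoff bound gives
\[ \Pr[A_Q]\le\exp(-p|Q|/8)\le z(A_Q)\exp(-p|Q|/25), \]
because $1/8\ge1/50+1/25$. We also have
\[ \Pr[B_C]=p^{|C|}\le z(B_C)\exp(-p|C|/25). \]
By Lemma~\ref{lem:lll}, some outcome $R$ avoids all the bad events.

This set contains no $q$-critical set of a packing piece, so it is $q$-sparse in each such piece. In a covering piece, Lemma~\ref{lem:ratio} shows that $R$ contains at least a $p/2$ fraction of the complement of every flat. The piece is $(K/2)$-dense, so $R$ is $(pK/4)$-dense in it. Lemma~\ref{lem:split} transfers both conclusions to the original matroids.
\end{proof}

\section{Rounding to a Spanning Set}\label{sec:cover}

In this section we round a fractional solution of an $(s,k)$-system. We allow it to be $5$-sparse, rather than $1$-sparse, for use in Section~\ref{sec:bases}.

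\begin{theorem}\label{thm:cover}
Consider an $(s,k)$-system with $s\le k$. Suppose that some $y\in\R_{\ge0}^E$ is $1$-dense in every covering matroid and $5$-sparse in every packing matroid. Then some set $R\subseteq E$ spans every covering matroid and is $q$-sparse in every packing matroid, where
\begin{enumerate}
\item $q=O(\log k)$ in general, and
\item $q\le(1+o(1))\ln k/\ln\ln k$ if $s\le2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:sample} oversamples by a factor that is logarithmic in the density. We therefore bring the density down in stages, first to $O(k)$ and then to $O(\log k)$. Each of these stages changes the ratio of sparsity to density by only a constant factor. The first stage uses the next lemma, which we prove in Appendix~\ref{app:additive}.

\begin{lemma}\label{lem:additive}
Consider an $(s,k)$-system and put $d:=s+k$. If $y\in\R_{\ge0}^E$ is $K$-dense in every covering matroid and $L$-sparse in every packing matroid, then some $z\in\Z_{\ge0}^E$ is $(K-d)$-dense in every covering matroid and $(L+d)$-sparse in every packing matroid.
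\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
An $(s,k)$-system is also an $(s,k')$-system for every $k'\ge k$, so we may assume that $k$ is large. Put $d:=s+k$ and $\ell:=\ln(3sd)$, so that $\ell=\Theta(\log k)$.

\emph{Stage 1.} Apply Lemma~\ref{lem:additive} to the vector $2d\cdot y$. We obtain an integer vector $z$ that is $d$-dense in the covering matroids and $11d$-sparse in the packing matroids. In every matroid that contains an element $e$, replace $e$ by $z_e$ parallel copies. The new covering matroids are $d$-dense and have the same ranks as before. The new packing matroids are $11d$-sparse. If a set of copies is spanning or $q$-sparse, then so is the underlying set of original elements. Hence it suffices to solve the new system.

\emph{Stage 2.} Apply Theorem~\ref{thm:sample} with
\[ K=d,\qquad L=11d,\qquad p=\frac{100\ell}{d},\qquad q=q_1:=\lceil20000\ell\rceil. \]
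We have $p\le1$ because $k$ is large. Also $6pL/q_1\le1/3$ and $k\cdot3^{-q_1}\le1/200$, so the hypotheses hold. We obtain a set $R_1$ that is $25\ell$-dense in the covering matroids and $q_1$-sparse in the packing matroids. This proves part 1.

\emph{Stage 3.} Suppose that $s\le 2$. Restrict all the matroids to $R_1$, and put
\[ K=25\ell,\qquad L=q_1,\qquad p=\frac{100\ln(6K)}{K}. \]
Then $p\le1$ for large $k$, and $6pL=O(\ln\ln k)$. Fix $\varepsilon>0$ and let $q:=\lceil(1+\varepsilon)\ln k/\ln\ln k\rceil$. We have
\[ q\ln\frac{q}{6pL}\ge(1+\varepsilon-o(1))\ln k, \]
which exceeds $\ln(200k)$ for large $k$. Theorem~\ref{thm:sample} now gives a set $R\subseteq R_1$ that is $q$-sparse in the packing matroids and has positive density in the covering matroids. Such a set spans the covering matroids, which proves part 2.
\end{proof}

\section{Rounding to a Base}\label{sec:bases}

We are ready to prove our main result.

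\begin{theorem}\label{thm:main}
We have $q(k)=(1+o(1))\dfrac{\ln k}{\ln\ln k}$.
\end{theorem}

The definition of $q(k)$ allows every weight vector. So the separation theorem for polytopes gives the following consequence.

\begin{corollary}
In every instance of frequency at most $k$, the point $x$ is a convex combination of bases of $M_0$ that are $(1+o(1))\ln k/\ln\ln k$-sparse in each of $M_1,\dots,M_m$.
\end{corollary}

\begin{corollary}\label{cor:color}
Let $M_1,\dots,M_k$ be matroids on $E$, each of which can be partitioned into $K$ independent sets. Then $E$ has a partition into $K$ parts such that every part is $(1+o(1))\ln k/\ln\ln k$-sparse in every $M_j$. The leading constant is optimal.
\end{corollary}

\begin{proof}
Use the ground set $E\times[K]$. Let $M_0$ be the partition matroid that allows one pair $(e,c)$ for each $e\in E$. Replace each $M_j$ by the direct sum of its copies on the sets $E\times\{c\}$. The vector with all entries $1/K$ lies in $\mathcal B(M_0)$ and is $1$-sparse in these direct sums. The base provided by Theorem~\ref{thm:main} describes the required partition. Optimality follows from part 2 of Lemma~\ref{lem:lower} below.
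\end{proof}

Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:main}, and Section~\ref{sec:lower} gives the matching examples.

\subsection{Upper Bound}\label{sec:upper}

We begin with a version that loses a constant factor in the weight.

\begin{lemma}\label{lem:fifth}
Let $N$ be a matroid on $E$, let $y\in\mathcal B(N)$, and let $u\in\R_{\ge0}^E$. Suppose that $y$ is $5$-sparse in each of $M_1,\dots,M_m$, and that each element lies in at most $k$ of these matroids. Then $N$ has a base $B$ with $u(B)\ge u^\top y/5$ that is $(1+o(1))\ln k/\ln\ln k$-sparse in every $M_j$.
\end{lemma}

\begin{proof}
Assume that $N$ has positive rank, since otherwise there is nothing to prove. List the support of $y$ in nonincreasing order of $u$, and let $e_0$ be its first element. Cut the list into consecutive blocks $C_1,\dots,C_{h+1}$. For $i\le h$, the block $C_i$ is the shortest prefix of the remaining list with $y(C_i)\ge2^i$. The last block, which may be empty, has $y(C_{h+1})<2^{h+1}$. Since $y_e\le1$ for all $e$, every block satisfies $y(C_i)\le2^i+1$.

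Put $u_0:=u(e_0)$. For $1\le i\le h$, let $u_i$ be the least weight in $C_i$. The elements of $C_{i+1}$ have weight at most $u_i$, so
\begin{equation}\label{eq:frac}
u^\top y\le\sum_{i=0}^h(2^{i+1}+1)\,u_i.
\end{equation}

For $1\le i\le h$ we have $r_N(C_i)\ge y(C_i)\ge2^i$. Let $T_i$ be the truncation of $N|C_i$ to rank $2^i$. The vector $y$ is $1$-dense in $T_i$, because $y(C_i\setminus S)\ge2^i-r_N(S)$ for all $S\subseteq C_i$. Take $N,T_1,\dots,T_h$ as covering matroids and $M_1,\dots,M_m$ as packing matroids. They form a $(2,k)$-system. Let $R$ be the set given by part 2 of Theorem~\ref{thm:cover}.

Let $B$ be a base of $N$ of maximum $u$-weight inside $R+e_0$. Since $y(e_0)>0$, the element $e_0$ is not a loop of $N$ or of any $M_j$. In particular, adding it to $R$ raises the sparsity by at most one. For each $0\le i\le h$, the set $R+e_0$ contains $2^i$ independent elements of $N$ that all have weight at least $u_i$. By the optimality of the greedy algorithm, the $2^i$-th heaviest element of $B$ has weight at least $u_i$. Hence
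\[ u(B)\ge u_0+\sum_{i=1}^h2^{i-1}u_i. \]
A term-by-term comparison with \eqref{eq:frac} gives $u^\top y\le5\,u(B)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $y$ be an optimal solution of the linear program
\[ \max\{w^\top y:\ y\in\mathcal B(M_0),\ y\le5x\}, \]
which is feasible because $x$ satisfies its constraints. By linear programming duality, there is a vector $u\ge0$ with two properties. First, $y$ maximizes $\tau:=w-u$ over all of $\mathcal B(M_0)$. Second, $y_e=5x_e$ whenever $u_e>0$, so that $u^\top y=5\,u^\top x$.

The bases of $M_0$ of maximum $\tau$-weight are the bases of a matroid $N$, and $y\in\mathcal B(N)$. Since $y\le5x$, the vector $y$ is $5$-sparse in each of $M_1,\dots,M_m$. Let $B$ be the base of $N$ given by Lemma~\ref{lem:fifth}. It is a base of $M_0$ with the required sparsity, and
\[ w(B)=\tau(B)+u(B)\ge\tau^\top x+\tfrac15u^\top y=\tau^\top x+u^\top x=w^\top x. \qedhere\]
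\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

The examples below are of a standard kind. We include them to show that the bounds above are tight.

\begin{lemma}\label{lem:lower}
Let $t\ge2$ be an integer.
\begin{enumerate}
\item If $k\ge t^{t-1}$, then $q(k)\ge t$.
\item If $k\ge(3t)^t$, then the sparsity in Corollary~\ref{cor:color} cannot always be less than $t$.
\item If $k\ge4^t$, then the sparsity in part 1 of Theorem~\ref{thm:cover} cannot always be less than $t/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $E=[t]\times\Z_t$, and let $M_0$ be the partition matroid with classes $\{i\}\times\Z_t$. For each $a\in\Z_t^t$ with $a_1=0$, let $M_a$ be the partition matroid with classes $\{(i,a_i+c):i\in[t]\}$ for $c\in\Z_t$. All classes have capacity one, so the vector with all entries $1/t$ is feasible. Every base of $M_0$ is a class of some $M_a$. There it has size $t$ and rank one.

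For part 2, let $|E|=t^2$ and $K=t$. For each $t$-subset $T$ of $E$, take the matroid in which $T$ is a parallel class and all other elements are coloops. There are $\binom{t^2}{t}\le(3t)^t$ such matroids, and each can be partitioned into $t$ independent sets. In any partition of $E$ into $t$ parts, some part contains one of the sets $T$.

For part 3, let $|E|=2t$ and let all entries of $y$ be $1/t$. The covering matroids are the uniform matroids of rank one on the $t$-subsets of $E$. The only packing matroid is the uniform matroid of rank two on $E$. A set that spans all the covering matroids has at least $t+1$ elements.
\end{proof}

In parts 1 and 2, the largest admissible $t$ is $(1+o(1))\ln k/\ln\ln k$. This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:color}.

\section{Conclusion}

We showed that a fractional base can be rounded under arbitrary matroid side constraints with violation $(1+o(1))\ln k/\ln\ln k$ and no loss in weight. Partition matroids already require this violation, so they are asymptotically the worst case. Two questions remain. First, can such a base be found in polynomial time from independence oracles? Our decompositions optimize potentials that involve the number of bases, and we do not know how to compute them efficiently. Second, suppose that $x$ is $b$-sparse in the side constraints for a large $b$. Is there always a base that is $(b+O(\sqrt{b\log k}+\log k))$-sparse in all of them, as there is for partition matroids?

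\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
It suffices to consider a single split at a set $X$. The direct sum of $M|X$ and $M/X$ has rank function
\[ r'(S)=r(S\cap X)+r(S\cup X)-r(X). \]
Submodularity gives $r'(S)\le r(S)$, and $r'(E)=r(E)$. Add the inequalities for the two pieces. In the sparse case this gives $y(S)\le L\,r'(S)\le L\,r(S)$. In the dense case it gives $y(E\setminus S)\ge K(r'(E)-r'(S))\ge K(r(E)-r(S))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Put $g(S):=|R\cap S|-\lambda|S|$. Suppose that $g(E\setminus F)<0$ for some flat $F$, and choose such a flat of largest rank. Then $F\ne E$, and by hypothesis $F$ is not a hyperplane. Let $F_1,\dots,F_n$ be the flats of rank $r(F)+1$ that contain $F$. The sets $F_i\setminus F$ partition $E\setminus F$. No $F_i$ equals $E$, so $n\ge2$. Hence
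\[ \sum_{i=1}^n g(E\setminus F_i)=(n-1)\,g(E\setminus F)<0. \]
Some $F_i$ therefore satisfies $g(E\setminus F_i)<0$, which contradicts the choice of $F$.
\end{proof}

\section{Proof of Lemma~\ref{lem:additive}}\label{app:additive}

\begin{proof}
We modify $y$ gradually while maintaining a decomposition of every matroid. Each piece is either \emph{active} or \emph{retired}. Initially each matroid is a single active piece. We keep the invariant that $y$ is $K$-dense in every active covering piece and $L$-sparse in every active packing piece. An element $e$ is \emph{fractional} if $y_e\notin\Z$. A subset of a piece is \emph{tight} if its density or sparsity inequality holds with equality.

While a fractional element or an active piece remains, apply the first available step among the following.
\begin{enumerate}
\item \emph{Retire.} If an active piece has at most $d$ fractional elements, retire it.

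\item \emph{Split.} If an active piece $P$, with ground set $E_P$ and rank function $r$, has a nonempty proper tight subset $X$, replace $P$ by the active pieces $P|X$ and $P/X$.

This preserves the invariant. In the packing case, $y$ is clearly $L$-sparse in $P|X$, and for $S\subseteq E_P\setminus X$ we have
\[ y(S)=y(S\cup X)-y(X)\le L\,(r(S\cup X)-r(X)). \]
In the covering case, $y$ is clearly $K$-dense in $P/X$, and for $S\subseteq X$ we have
\[ y(X\setminus S)=y(E_P\setminus S)-y(E_P\setminus X)\ge K\,(r(X)-r(S)). \]

\item \emph{Move.} Otherwise there is a fractional element. Every active piece has more than $d$ fractional elements, and each element lies in at most $d$ active pieces. So there are fewer active pieces than fractional elements. Choose a nonzero vector $v$, supported on the fractional elements, with $v(E_P)=0$ for every active piece $P$. Move $y$ in direction $v$ until a fractional coordinate reaches an integer, or a nonempty proper subset of an active piece becomes tight.

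The inequalities for $\emptyset$ and $E_P$ are unaffected by the move, so the invariant is preserved.
\end{enumerate}

Integer coordinates never change, and only finitely many splits and retirements are possible. Each move either makes a coordinate integral or is followed by a split. Hence the process ends with a nonnegative integer vector $z$, and every piece is then retired.

After a piece is retired, at most $d$ of its coordinates change, each by less than one. So $y(S)$ changes by at most $d$ for every subset $S$ of the piece.

In a packing piece, this gives $z(S)\le L\,r(S)+d\le(L+d)\,r(S)$ whenever $r(S)\ge1$. If $r(S)=0$, then $y$ vanished on $S$ at retirement, and so $z$ vanishes there too. In a covering piece, it gives
\[ z(E_P\setminus S)\ge K(r(E_P)-r(S))-d\ge(K-d)(r(E_P)-r(S)) \]
whenever $r(S)<r(E_P)$. The other density inequalities are trivial. Lemma~\ref{lem:split} completes the proof.
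\end{proof}

\end{document}
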